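\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{mprop}{Main Proposition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ii{\mathbf{i}}
\def\ts{\widetilde{\sigma}}
\def\bb{\mathrm{b}_1}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Improved signature bounds for positive braids]{Improved linear bounds for the signature of positive braids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Positive braids, signature, triangular truncation, topological slice genus}
\subjclass[2020]{57K10, 15A42}

\begin{abstract}
We prove that non-trivial positive braids satisfy $-\sigma>\frac27\bb$, and that the asymptotic signature of a positive braid of length $l$ satisfies $-\ts\geq(1-\frac2\pi)l$. In both cases the best factor known was $\frac14$. A positive $6$-braid shows that neither factor can be raised above $\frac49$.
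\end{abstract}

\maketitle

\section{Introduction}

A \emph{positive braid} on $b$ strands is a product $\beta=a_{s_1}\cdots a_{s_l}$ of the standard generators $a_1,\dots,a_{b-1}$ of the braid group, and $l=l(\beta)$ is its \emph{length}. We write $\sigma(\beta)$ for the signature of its closure, with the convention $\sigma(a_1^3)=-2$, and $\bb(\beta)$ for the least first Betti number of a Seifert surface of the closure. By~\cite{Be}, $\bb(\beta)$ is $l$ minus the number of distinct generators in the word. We call $\beta$ \emph{non-trivial} if $\bb(\beta)>0$.

Feller~\cite{F1} proved $-\sigma\geq\frac1{100}\bb$ for positive braids and conjectured that the optimal factor is $\frac12$. This paper improves what is known about that factor from below and from above.

\begin{thm}\label{thm:main}
Every non-trivial positive braid $\beta$ satisfies $-\sigma(\beta)>\frac27\bb(\beta)$.
\end{thm}

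Here is the earlier work. Rudolph~\cite{Ru} proved $\sigma<0$ for non-trivial positive braids, and Stoimenow~\cite{St} bounded $-\sigma$ below by a function of order $\bb^{1/3}$. After~\cite{F1}, Baader, Dehornoy and Liechti~\cite{BDL} found a linear bound for all positive links. Feller~\cite[Theorem~1]{F2} showed
\begin{equation}\label{eq:four}
-\sigma(\beta)>\tfrac12\bb(\beta)\quad\text{for non-trivial positive $4$-braids $\beta$}
\end{equation}
and deduced the factor $\frac18$ in general. The best general bound so far is $-\sigma\geq\frac14\bb+\frac12$, due to Greene and Liechti~\cite{GL}. Recently, Stanggassinger~\cite{Sg} gave counterexamples to Feller's conjecture on five and six strands, found by computer search.

Since $\frac12|\sigma|$ bounds the topological slice genus from below~\cite{KT}, we obtain the following.

\begin{corollary}
The topological slice genus of a non-trivial positive braid knot exceeds $\frac27$ of its genus.\qed
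\end{corollary}

Our bound is stronger for braids that are long compared to their number of strands. In particular, it is stronger for the \emph{asymptotic signature} $\ts(\beta)=\lim_{k\to\infty}\sigma(\beta^k)/k$, which exists by~\cite{GG}.

\begin{thm}\label{thm:asym}
Let $b\geq4$ be even and let $\beta$ be a positive braid on at most $b$ strands. Then
\[
-\sigma(\beta)\geq\bb(\beta)-\tfrac2b\cot(\tfrac\pi b)\,l(\beta)
\quad\text{and}\quad
-\ts(\beta)\geq\bigl(1-\tfrac2b\cot\tfrac\pi b\bigr)l(\beta).
\]
Hence all positive braids satisfy $-\ts\geq(1-\frac2\pi)\,l$, where $1-\frac2\pi=0.363\ldots$
\end{thm}

For $\ts$, the factor in~\cite{F1} is $\frac1{16}$, and~\cite{GL} gives $\frac14$. In the other direction, the smallest upper bound for a ratio $-\ts/l$ reported in~\cite{Sg} is about $0.455$. The next example does better and can be checked by hand. It is built from the $4$-braid $a_1a_3a_2^2$, which Feller~\cite{F2} used to show that~\eqref{eq:four} is sharp.

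\begin{thm}\label{thm:example}
The braid $\beta=(a_2a_4a_3^2)^4a_1a_5$ has $l(\beta)=18$ and $-\ts(\beta)=8$. Thus $-\sigma(\beta^k)/\bb(\beta^k)$ tends to $\frac49$.
\end{thm}

The earlier lower bounds rest on local simplifications of a diagram or of its quadratic form. Our main tool is global, and its proof uses harmonic functions. Inner products are linear in the second argument.

\begin{mprop}
Let $v_1,\dots,v_l$ be vectors in a complex inner product space and let $E\subset\{1,\dots,l\}$. Suppose that $\langle v_e,v_{e'}\rangle$ is purely imaginary if exactly one of $e,e'$ lies in $E$, and real otherwise. Let $V\subset\R^l$ be a subspace on which $\sum_{e\in E}u_ev_e=0$ and on which
\[
Q(u)=\sum_eu_e^2+\sum_{e<e'}\im\langle v_e,v_{e'}\rangle\,u_eu_{e'}
\]
is negative definite. Then $\dim V\leq\frac14\sum_e|v_e|^2$.
\end{mprop}

This is a relative of the weak type estimates of Matsaev and Gohberg--Krein, which control the real part of a Volterra operator by the trace norm of its imaginary part~\cite{GK}. The idea of applying function theory to a determinant comes from there. What matters for us is the constant $\frac14$. It is optimal, since for $b=4$ Theorem~\ref{thm:asym} gives the sharp factor $\frac12$.

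Section~\ref{sec:deduce} derives Theorems~\ref{thm:main} and~\ref{thm:asym} from three bounds on the number of negative eigenvalues of a quadratic form. Section~\ref{sec:forms} describes this form and proves Theorem~\ref{thm:example}. Section~\ref{sec:short} treats short braids by combining the method of Greene and Liechti with a graph coloring. Section~\ref{sec:long} treats long braids and proves the Main Proposition.

We do not determine the optimal factors. Our results place the one for $\sigma$ in $[\frac27,\frac49]$ and the one for $\ts$ in $[1-\frac2\pi,\frac49]$. On six strands the latter lies between $1-\frac1{\sqrt3}=0.422\ldots$ and $\frac49=0.444\ldots$

\section{From the negative index to the signature}\label{sec:deduce}

Let $S$ be minus the symmetrized Seifert form of the surface that Seifert's algorithm gives for a closed positive braid $\beta$. Let $N=N(\beta)$ be the number of negative eigenvalues of $S$ and let $\nu=\nu(\beta)$ be its nullity. Then
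\begin{equation}\label{eq:sig}
-\sigma=\bb-2N-\nu.
\end{equation}
The following lemma, proved in Section~\ref{sec:forms}, allows us to concentrate on $N$.

\begin{lemma}\label{lem:null}
For every positive braid $\beta$ there is a positive braid $\beta'$ using the same generators with $l(\beta')=l(\beta)+\nu(\beta)$ and $N(\beta')\geq N(\beta)+\nu(\beta)$.
\end{lemma}

Call a positive word in $a_1,\dots,a_n$ \emph{reduced} if every generator occurs at least twice, and no two cyclically consecutive occurrences of a generator $a_j$ enclose exactly one $a_{j-1}$ and no $a_{j+1}$. Of the next three bounds, the first is proved in Section~\ref{sec:short} and the others in Section~\ref{sec:long}.

\begin{prop}\label{prop:short}
A reduced word in $a_1,\dots,a_n$ with $n\geq4$ satisfies $22N\leq8l-9n$.
\end{prop}

\begin{prop}\label{prop:long}
A positive word in $a_1,\dots,a_n$ in which all generators occur satisfies $8N\leq\frac{47}{18}l-n$.
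\end{prop}

\begin{prop}\label{prop:cot}
If $b\geq4$ is even, a positive braid on at most $b$ strands satisfies $N\leq\frac lb\cot\frac\pi b$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show $N<\frac5{14}\bb$ for non-trivial positive words, by induction on the sum of the indices of the letters. Let $n$ be the largest index that occurs. If $n\leq3$, the claim follows from~\eqref{eq:four}.

If some $a_j$ with $j\leq n$ occurs at most once, then $S$ is the orthogonal sum of the forms of two subwords: the letters of index below $j$, and the letters of index above $j$, with indices lowered by $j$. We apply induction to those that are non-trivial.

If two cyclically consecutive $a_j$ enclose one $a_{j-1}$ and no $a_{j+1}$, then cyclic permutations and commutations produce a subword $a_ja_{j-1}a_j$. Replacing it by $a_{j-1}a_ja_{j-1}$ preserves the closure and lowers the index sum.

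So we may assume that the word is reduced and $n\geq4$. Then $\bb=l-n$, and Propositions~\ref{prop:short} and~\ref{prop:long} give
\begin{align*}
N&\leq\tfrac1{22}(8l-9n)<\tfrac5{14}(l-n)&&\text{if }l<8n,\\
N&\leq\tfrac{47}{144}l-\tfrac18n<\tfrac5{14}(l-n)&&\text{if }l\geq8n.
\end{align*}
This proves the claim. Applied to the braid $\beta'$ of Lemma~\ref{lem:null}, it yields $N+\nu<\frac5{14}(\bb+\nu)$. Hence $2N+\nu<\frac57\bb$, and~\eqref{eq:sig} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Put $\kappa=\frac1b\cot\frac\pi b<\frac1\pi$. Proposition~\ref{prop:cot} for $\beta'$ gives $N+\nu\leq\kappa(l+\nu)$, so $2N+\nu\leq2\kappa l$. By~\eqref{eq:sig}, this is the first inequality. The second follows by applying the first to $\beta^k$, because $\bb(\beta^k)/k$ tends to $l(\beta)$.
\end{proof}

\section{Seifert forms and Goeritz forms of positive braids}\label{sec:forms}

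Fix a positive word $a_{s_1}\cdots a_{s_l}$. We refer to a position $e\in\{1,\dots,l\}$ as a \emph{letter} of \emph{index} $s_e$. The Seifert surface has one band for each letter, and its real first homology is
\[
H=\Bigl\{u\in\R^l:\ \sum_{s_e=j}u_e=0\text{ for all }j\Bigr\}.
\]
Put $\omega_{ee'}=s_{e'}-s_e$ if $|s_{e'}-s_e|=1$, and $\omega_{ee'}=0$ otherwise. Then we may take
\begin{equation}\label{eq:S}
S(u)=\sum_eu_e^2+\sum_{e<e'}\omega_{ee'}u_eu_{e'}\qquad(u\in H).
\end{equation}
Indeed, $H$ has a basis of differences $\delta_e-\delta_{e'}$ of standard basis vectors, where $e<e'$ are consecutive letters of equal index. In this basis~\eqref{eq:S} has diagonal entries $2$. Two pairs that share a letter have entry $-1$. Two interleaved pairs of adjacent indices have entry $1$ if the pair of lower index starts first, and $-1$ otherwise. All other entries vanish. Up to the signs of basis vectors, this is minus the usual symmetrized Seifert matrix of a positive braid; see~\cite{Co}.

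\begin{proof}[Proof of Lemma~\ref{lem:null}]
Suppose that $\nu>0$. Choose a letter $e$ whose coordinate does not vanish identically on the radical of $S$, and double this letter. The difference of the two new basis vectors is orthogonal to the subspace on which the two new coordinates agree. On that subspace the new form is isomorphic to $S(u)-\frac12u_e^2$. This form has at least $N+1$ negative eigenvalues and nullity at least $\nu-1$. So the step can be carried out $\nu$ times.
\end{proof}

Now suppose that each of $a_1,\dots,a_n$ occurs, say $c_j\geq2$ times, and write the word around a circle. The letters of index $j$ cut the circle into $c_j$ arcs, which we call the \emph{faces} of \emph{column} $j$. They correspond to regions of the closed braid diagram, and there are $l$ faces in all. For a letter $e$ of index $j$, let $e^-$ and $e^+$ be the faces of column $j$ before and after $e$. Let $e^L$ and $e^R$ be the faces of columns $j-1$ and $j+1$ that contain $e$. For a real function $x$ on the faces, we set $x(e^L)=0$ if $j=1$ and $x(e^R)=0$ if $j=n$.

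Every $u\in H$ has the form $u_e=x(e^+)-x(e^-)$, where $x$ is unique up to a constant in each column. Fix a parity $\eps\in\Z/2$. Each mixed term of~\eqref{eq:S} involves exactly one letter $e$ with $s_e\not\equiv\eps$. The letters before $e$ contribute $u_e(x(e^L)-x(e^R))$ in total, and so do the letters after $e$. Completing the squares gives
\begin{equation}\label{eq:SG}
S(u)=G_\eps(x)+\sum_{s_e\not\equiv\eps}\bigl(u_e+x(e^L)-x(e^R)\bigr)^2,
\end{equation}
where
\[
G_\eps(x)=\sum_{s_e\equiv\eps}\bigl(x(e^+)-x(e^-)\bigr)^2-\sum_{s_e\not\equiv\eps}\bigl(x(e^L)-x(e^R)\bigr)^2.
\]
The form $G_\eps$ involves only the columns of parity $\eps$. It is a Goeritz form, and~\eqref{eq:SG} is a version of the Gordon--Litherland formula~\cite{GoL}.

For a symmetric matrix $M$, let $P(M)$ be the number of non-negative eigenvalues. This number cannot increase when we pass to a principal submatrix or lower a diagonal entry. For a set $F$ of faces of parity $\eps$, let $P(F)$ refer to the corresponding principal submatrix of $G_\eps$.

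\begin{lemma}\label{lem:sub}
Suppose that $l_\eps$ faces and $n_\eps$ columns have parity $\eps$. If $F$ is a proper subset of these faces, then $N+P(F)\leq l_\eps-n_\eps$.
\end{lemma}

\begin{proof}
Choose a space of functions supported on $F$, of dimension $P(F)$, on which $G_\eps\geq0$. If one of these functions is constant on each column, then $G_\eps\geq0$ forces the constants of parity $\eps$ to agree, and they vanish because $F$ is proper. So the space injects into $H$. Add to its image all $u\in H$ supported on letters of the other parity. The result has codimension $l_\eps-n_\eps-P(F)$ in $H$, and $S\geq0$ on it by~\eqref{eq:SG}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
In $\beta^k$ with $k\geq2$, columns $2$ and $4$ have $4k$ faces each. Number them by $j\in\Z/4k$ and write the values of $x$ on them as $y_j+z_j$ and $y_j-z_j$, respectively. The two faces numbered $j$ share two letters $a_3$. If $4\mid j$, they also contain an $a_1$ and an $a_5$, respectively. Therefore
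\[
\tfrac12G_0=\sum_j(y_j-y_{j+1})^2-\sum_{4\mid j}y_j^2-\sum_j(z_j+z_{j+1})^2-\sum_{4\mid j}z_j^2.
\]
If $y$ is affine between consecutive multiples of $4$, the first two terms add up to $-\frac14\sum_{4\mid j}(y_j+y_{j+4})^2$. So $G_0\leq0$ on a subspace of dimension $5k$. On the other hand, $G_0$ is positive definite on the subspace where $z=0$ and $y_j=0$ for $4\mid j$, which has dimension $3k$. Thus $G_0$ has exactly $3k$ positive eigenvalues.

By~\eqref{eq:SG}, $S$ is the restriction to a subspace of codimension $5$ of the orthogonal sum of $G_0$ and $10k$ positive squares. Hence $S$ has $13k+O(1)$ positive eigenvalues. Its dimension is $18k-5$. Its nullity is less than the number of components of the closure, so at most $5$. We conclude that $-\sigma(\beta^k)=8k+O(1)$.
\end{proof}

\section{Signature of short positive braids}\label{sec:short}

In this section we prove Proposition~\ref{prop:short} by averaging Lemma~\ref{lem:sub} over two kinds of sets. The first kind is adapted from Greene and Liechti~\cite{GL}, as are the use of reduced words and the following estimate for tridiagonal matrices. The second kind comes from a $3$-coloring.

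Put $\phi(d)=2+\min(d,0)$. Call a symmetric integer matrix indexed by $\Z/c$ \emph{cyclic} if $c=2$, or if $c\geq3$ and its off-diagonal entries are $\pm1$ for neighboring indices and $0$ otherwise. To \emph{eliminate} an invertible principal submatrix means to pass to its Schur complement.

\begin{lemma}\label{lem:cyc}
A cyclic matrix $M$ with diagonal $d_1,\dots,d_c$ satisfies $4P(M)\geq\sum_j\phi(d_j)-2$.
\end{lemma}

\begin{proof}
We first prove $4P\geq\sum\phi(d_j)-1$ for symmetric tridiagonal integer matrices with entries $\pm1$ next to the diagonal. We use induction on the size, starting with the empty matrix, and we may assume that all $d_j\leq0$.

If $d_1\leq-2$, delete the first index. If $d_1=0$, delete the second index, if there is one. The first then splits off and contributes $4\geq\phi(d_1)+\phi(d_2)$. If $d_1=-1$ and the size is one, the claim holds. If $d_1=-1$ and the size is larger, eliminate the first index. This preserves $P$ and raises $d_2$ by one, so it preserves $\sum\phi$ if $d_2<0$. If $d_2=0$, eliminate the second index too. In total, $P$ then drops by one and $\sum\phi$ by at most $4$.

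Now let $M$ be cyclic. If some $d_j<0$, delete that index and use the above. Otherwise, $\lfloor c/2\rfloor$ pairwise non-adjacent indices show that $4P(M)\geq2c-2$.
\end{proof}

Fix a reduced word with $n\geq4$. For a face $f$ of column $j$, let $h(f)$ be the number of letters of index $j\pm1$ in $f$. The diagonal entry of $G_\eps$ at $f$ is $d(f)=2-h(f)$, and
\begin{equation}\label{eq:euler}
\sum_fd(f)=c_1+c_n.
\end{equation}
Let $\Gamma_\eps$ be the multigraph on the faces of parity $\eps$ with \emph{vertical} edges $e^-e^+$ and \emph{horizontal} edges $e^Le^R$. It is embedded in an annulus, with the columns as concentric circles. Its edges account for all off-diagonal entries of $G_\eps$.

A face is a \emph{bigon} if $d=2$ and a \emph{triangle} if $d=1$. As the word is reduced, a bigon or triangle of column $j$ contains no $a_{j-1}$. In particular, every column $j\geq2$ has a face with $d\leq0$. Fix a face $f_0$ in column $1$. A \emph{run} is a maximal interval of consecutive faces in one column that consists of bigons and triangles other than $f_0$. No run is a whole column.

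A run of length $m$ in a column $j\geq2$ is delimited by $m+1$ letters $a_j$. These lie in a single face of column $j-1$, which we call the \emph{parent} of the run. Distinct runs have disjoint sets of such letters. Writing $t_+=\max(t,0)$, we deduce
\begin{equation}\label{eq:parent}
\sum_{\text{runs }R}(|R|-2)_+\leq c_1+\sum_f(h(f)-3)_+,
\end{equation}
where $c_1$ accounts for the runs in column $1$.

A \emph{block} is an interval in a run that contains no triangle, or contains exactly one, at an end. A block of $k$ faces has \emph{value} $4k$ in the first case and $3k$ in the second.

\begin{lemma}\label{lem:run}
A run with $m_2$ bigons and $m_3$ triangles contains disjoint, pairwise non-adjacent blocks of total value at least $3m_2+m_3+1$.
\end{lemma}

\begin{proof}
Read the run from one end, starting with a triangle if possible, and discard the second, fourth, \dots\ triangle. There remain $\lceil m_3/2\rceil$ intervals with one triangle each and, if $m_3$ is even, a final, possibly empty, interval of bigons.

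Consider an interval with one triangle and $k$ bigons. If the triangle is at an end, the interval is a block of value $3k+3$. If not, discard the triangle to obtain two blocks of total value $4k\geq3k+2$. Altogether we get at least $3m_2+2\lceil m_3/2\rceil$, which suffices for odd $m_3$. For even $m_3$, either the run starts with a triangle or the final interval of bigons is non-empty. In both cases we gain at least one more.
\end{proof}

Choose such blocks in every run $R$ and let $\val(R)$ be their total value. A run consisting of one triangle has value $3$. For $r\in\Z/4$, let $F_r$ consist of all faces in the columns $j\equiv r$ and of the chosen blocks in the columns $j\equiv r+2 \pmod 4$.

\begin{lemma}\label{lem:A}
If $\rho$ is the number of runs of length at least two, then
\[
4\sum_{r\in\Z/4}P(F_r)\geq\sum_f\phi(d(f))+\sum_R\val(R)+\rho-2n.
\]
\end{lemma}

\begin{proof}
Consider a chosen block of $k$ faces in a column $j\equiv r+2$. Its matrix is tridiagonal with diagonal $(2,\dots,2)$ or, up to reversal, $(2,\dots,2,1)$. So it is positive definite. In the first case no edge joins the block to the rest of $F_r$. In the second case there is at most one such edge. It joins the triangle to a face $f$ of column $j+2$, and $f$ lies in no run because it contains an $a_{j+1}$. The inverse of the block's matrix has diagonal entry $k$ at the triangle, so eliminating the block lowers the diagonal entry at $f$ by $k$. Thus each block contributes $4k$ to $4P(F_r)$, and it lowers $\sum\phi$ by at most $4k$ minus its value.

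After these eliminations we have a direct sum of cyclic matrices, one for each column $j\equiv r$. For each run of length at least two in these columns, lower the diagonal entry of its first face to $1$ and eliminate that face. The matrix stays cyclic and $4P$ drops by $4$. The two neighboring diagonal entries drop by one, and the one in the run stays non-negative. So $\sum\phi$ drops by at most $3$. Now apply Lemma~\ref{lem:cyc} to each column and sum over $r$.
\end{proof}

\begin{lemma}\label{lem:B}
Let $\tau$ be the number of runs that consist of one triangle. There are independent sets $I_{\eps,1},I_{\eps,2},I_{\eps,3}$ in $\Gamma_\eps$, for $\eps\in\Z/2$, such that
\[
\sum_{\eps,k}P(I_{\eps,k})\geq\#\{f:d(f)\geq0\}-\tau.
\]
\end{lemma}

\begin{proof}
Remove all faces with $d<0$ and the parents of all runs that consist of one triangle. An independent set $I$ of remaining faces has $P(I)=|I|$. So it suffices to $3$-color what is left of $\Gamma_\eps$.

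We claim that no $3$-cycle that is contractible in the annulus is left. Such a cycle is not a column, so it has one vertical edge and two horizontal edges. The latter meet at a face $g$, say of column $j$, and come from letters of the same index $j\pm1$. Since $h(g)\leq2$, these two letters delimit a face $f\subset g$ of column $j\pm1$, which contains no $a_j$. The path formed by the two horizontal edges is homotopic to the vertical path given by the $h(f)$ letters of index $j\pm2$ in $f$. Contractibility therefore forces $h(f)=1$. As the word is reduced, $f$ lies in column $j+1$. So $g$ is the parent of the run containing $f$, and this run has length one because $h(g)=2$. But then $g$ was removed.

It remains to see that a simple graph in an annulus without contractible $3$-cycles is $3$-colorable. If a $3$-cycle has vertices on both sides, color each side together with the cycle by induction, and permute the colors so that they match. Otherwise every $3$-cycle bounds a complementary region containing a boundary circle of the annulus, so there are at most two $3$-cycles. The Gr\"unbaum--Aksenov theorem states that planar graphs with at most three $3$-cycles are $3$-colorable; see~\cite{BKLY}.
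\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
Put $\Sigma=4\sum_rP(F_r)+\sum_{\eps,k}P(I_{\eps,k})$. All these sets omit a face of their parity, since $n\geq4$ and all $c_j\geq2$. Each parity has total weight $4+4+3=11$, so Lemma~\ref{lem:sub} gives
\[
22N+\Sigma\leq11(l-n).
\]
We show that $\Sigma\geq3l-2n$ by adding the bounds of Lemmas~\ref{lem:A} and~\ref{lem:B}.

A face contributes $3$ if $d\geq0$ and $2+d$ if $d<0$. In both cases this equals
\[
3+2d+(h-3)_+-2d_+.
\]
A run $R$ with $m_2$ bigons and $m_3$ triangles contributes $4$ if it is one bigon and $3-1=2$ if it is one triangle. Otherwise it contributes $\val(R)+1\geq3m_2+m_3+2$. In all cases this is at least
\[
4m_2+2m_3-(|R|-2)_+=\sum_{f\in R}2d(f)-(|R|-2)_+.
\]
Every face with $d>0$ other than $f_0$ lies in a run, and $2d(f_0)\leq4$. By~\eqref{eq:euler} and~\eqref{eq:parent}, we obtain
\[
\Sigma\geq3l+2(c_1+c_n)-4-c_1-2n\geq3l-2n.\qedhere
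\]
\end{proof}

\section{Signature of long positive braids}\label{sec:long}

We first deduce Propositions~\ref{prop:cot} and~\ref{prop:long} from the Main Proposition, and then prove the latter. In both deductions $E$ is the set of letters of one parity, and for $e\in E$ the vector $v_e$ depends only on $s_e$. Hence $\sum_{e\in E}u_ev_e=0$ on $H$. If moreover $Q=S$ on $H$, the Main Proposition gives
\begin{equation}\label{eq:apply}
4N\leq\sum_e|v_e|^2.
\end{equation}
We write $\ii=\sqrt{-1}$.

\begin{proof}[Proof of Proposition~\ref{prop:cot}]
Put $\theta_k=2\pi k/b$ and
\[
w_j=\Bigl(\sqrt{\tfrac4b\sin\theta_k}\,\exp(\ii j\theta_k)\Bigr)_{0<k<b/2}\in\mathbb{C}^{b/2-1}.
\]
Then $\langle w_j,w_{j+m}\rangle=\frac4b\sum_{0<k<b/2}\sin\theta_k\exp(\ii m\theta_k)$. By the symmetry $\theta\mapsto\pi-\theta$, this is real for even $m$ and purely imaginary for odd $m$. Its imaginary part is $\frac2b\sum_{k=0}^{b-1}\sin\theta_k\sin m\theta_k$. For $|m|\leq b-2$, this equals $m$ if $m=\pm1$ and $0$ otherwise. So $v_e=w_{s_e}$ gives $Q=S$. Finally, $|w_j|^2=\frac4b\cot\frac\pi b$, and~\eqref{eq:apply} applies.
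\end{proof}

For Proposition~\ref{prop:long} we use vectors that are slightly longer on average, but can be shortened near the two ends of the word.

\begin{proof}[Proof of Proposition~\ref{prop:long}]
Fix a parity $\eps$. For integers $j\equiv\eps$, define vectors in $\ell^2(\Z)$ by
\[
p_j=\delta_j-\tfrac13\delta_{j+2},\qquad q_j=\sum_{k\geq0}3^{-k}\delta_{j-2k}.
\]
Then $\langle p_j,q_k\rangle$ is $1$ for $j=k$ and $0$ otherwise, and
\[
|p_j|^2=\tfrac{10}9,\qquad|q_j-q_{j+2}|^2=\tfrac32,\qquad|q_j-\tfrac13q_{j\pm2}|^2=1.
\]
For a letter $e$ of index $j$, put $v_e=p_j$ if $j\equiv\eps$, and
\[
v_e=\ii\,(\lambda_{e,j-1}\,q_{j-1}-\lambda_{e,j+1}\,q_{j+1})\quad\text{if }j\not\equiv\eps,
\]
with real coefficients $\lambda_{e,k}$. Let $E$ be the set of letters of parity $\eps$. If all coefficients are $1$, then $Q=S$.

Call a pair $(e,k)$ with $|k-s_e|=1$ \emph{free} if $e$ does not lie between two letters of index $k$ in the word, read linearly. Changing the coefficient of a free pair changes $Q$ by a multiple of $u_e\sum_{s_{e'}=k}u_{e'}$, which vanishes on $H$. If $e$ belongs to exactly one free pair, set that coefficient to $\frac13$. If it belongs to two, set both to $0$. In this way each free pair with $s_e\not\equiv\eps$ lowers $\sum|v_e|^2$ by at least $\frac12$.

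There are at least $2n$ free pairs. Indeed, for each $1\leq j<n$, the first and the last letter with index in $\{j,j+1\}$ give one each, and there are also free pairs with $k=0$ and with $k=n+1$. Adding~\eqref{eq:apply} for the two parities, we get
\[
8N\leq\tfrac{10}9l+\tfrac32l-n=\tfrac{47}{18}l-n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Main Proposition]
We may assume that the full sum $\sum_eu_ev_e$ vanishes on $V$. To see this, repeat the list of vectors $r$ times. For $u\in V$, the full sum lies in the real span of the $v_e$ with $e\notin E$, where inner products are real. So the new form restricts to $V^r$ as the orthogonal sum of $r$ copies of $Q|_V$. The new full sum vanishes on a subspace of $V^r$ of codimension at most $l$. The special case thus gives $r\dim V-l\leq\frac r4\sum|v_e|^2$, and we let $r\to\infty$.

Let $T$ be the strictly upper triangular matrix with $T_{ee'}=\im\langle v_e,v_{e'}\rangle$ for $e<e'$. Define Hermitian matrices
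\[
X=\tfrac12(T+T^t),\qquad Y=\tfrac1{2\ii}(T-T^t),\qquad W_0=\tfrac12\bigl(\re\langle v_e,v_{e'}\rangle\bigr)_{e,e'}.
\]
Then $T=X+\ii Y$ and $Q(u)=u^t(1+X)u$, and $u^tW_0u=0$ for $u\in V$. The Gram matrix of the $v_e$ is $2(W_0-Y)$ and its complex conjugate is $2(W_0+Y)$. Hence $-W_0\leq Y\leq W_0$.

For $\eta>0$, put $W=W_0+\eta$ and $Z=X+\ii W$. The eigenvalues $z_1,\dots,z_l$ of $Z$ lie in the open upper half-plane, and $\sum\im z_j=\tr W$. Changing the signs of the coordinates in $E$ conjugates $Z$ to $-X+\ii W=-\overline Z$. So the eigenvalues are symmetric under $z\mapsto-\bar z$. We estimate
\[
\Theta=\sum_j\arg(1+z_j)
\]
from both sides, taking arguments in $(0,\pi)$.

\emph{Step 1: for real $t$,}
\begin{equation}\label{eq:det}
|\det(t-Z)|\geq|\det(t-T)|=|t|^l.
\end{equation}
Put $A=W^{-1/2}(t-X)W^{-1/2}$ and $B=W^{-1/2}YW^{-1/2}$. These matrices are Hermitian and $\|B\|\leq1$. If $\xi$ is a unit vector with $A\xi=\alpha\xi$, then
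\[
|(A-\ii B)\xi|^2=\alpha^2+|B\xi|^2\leq\alpha^2+1.
\]
Hadamard's inequality in an orthonormal eigenbasis of $A$ gives $|\det(A-\ii B)|\leq|\det(A-\ii)|$. Multiplying by $\det W$ yields~\eqref{eq:det}.

\emph{Step 2: $\frac2\pi\Theta\leq\tr W$.}
Multiply~\eqref{eq:det} for the two values $t=\pm\sqrt{s^2+1}$ to get
\[
\sum_j\log\frac{|s^2+1-z_j^2|}{s^2+1}\geq0\qquad(s\geq0).
\]
For $\re\zeta>0$, one has $\int_0^\infty\log\frac{|s^2+\zeta^2|}{s^2+1}\,ds=\pi(\re\zeta-1)$. So integration gives, with the principal square root,
\begin{equation}\label{eq:sqrt}
\sum_j\Bigl(1-\re\sqrt{1-z_j^2}\Bigr)\leq0.
\end{equation}
On the upper half-plane we have
\begin{equation}\label{eq:harm}
\tfrac1\pi\bigl(\arg(1+z)+\arg(1-\bar z)\bigr)\leq1+\im z-\re\sqrt{1-z^2}.
\end{equation}
Indeed, both sides are harmonic. Both are bounded, since $\sqrt{1-z^2}+\ii z$ tends to $0$ at infinity. On $\R\setminus[-1,1]$ both have boundary value $1$. On $(-1,1)$ the left side has boundary value $0$ and the right side is non-negative. So~\eqref{eq:harm} follows from the maximum principle for bounded harmonic functions.

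Now sum~\eqref{eq:harm} over the $z_j$. The left side becomes $\frac2\pi\Theta$ by the symmetry of the eigenvalues. The right side is at most $\tr W$ by~\eqref{eq:sqrt}.

\emph{Step 3: $\liminf_{\eta\to0}\Theta\geq\pi\dim V$.}
For $0\leq s\leq\frac12$, the matrix $W^{-s}(1+Z)W^{-s}$ has positive definite imaginary part. Its eigenvalues therefore lie in the upper half-plane, and the sum of their arguments is continuous in $s$. The determinant changes only by a positive factor, so this sum is constant. Taking $s=\frac12$, we find
\[
\Theta=\sum_j\arg(\alpha_j+\ii),
\]
where the $\alpha_j$ are the eigenvalues of $W^{-1/2}(1+X)W^{-1/2}$. On $V$ we have $u^tWu=\eta|u|^2$ and $Q(u)\leq-\gamma|u|^2$, for some $\gamma>0$ independent of $\eta$. By the min-max principle, at least $\dim V$ of the $\alpha_j$ are at most $-\gamma/\eta$. Their terms tend to $\pi$, and the other terms are positive.

Steps 2 and 3 together give $2\dim V\leq\tr W_0=\frac12\sum_e|v_e|^2$.
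\end{proof}

\end{document}
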